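\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

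\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Cyclic strong exceptional collections of arbitrary rank]{On cyclic strong exceptional collections of arbitrary rank on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective surface over an algebraically closed field has a full cyclic strong exceptional collection if and only if it is a weak del Pezzo surface, and that the collection can then be chosen to consist of vector bundles. This removes the restriction to line bundles from the classification by A.\,Elagin, J.\,Xu and S.\,Zhang, and strengthens a theorem of R.\,Tomonaga on $2$-tilting bundles. We describe all full cyclic strong exceptional collections on surfaces, up to autoequivalences, in numerical terms. We also show that in any dimension the generation time of a full cyclic strong exceptional collection equals the dimension of the variety.
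\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about cyclic strong exceptional collections whose members are not required to be line bundles. Surfaces and varieties are smooth, connected and projective over an algebraically closed field $\k$ of any characteristic. An exceptional collection $(\EE_1,\ldots,\EE_n)$ in $\D^b(\coh X)$ extends to a \emph{helix} $(\EE_i)_{i\in\Z}$ with $\EE_{i+n}=\EE_i\otimes\omega_X^{-1}$. The collection is \emph{cyclic strong} if any $n$ consecutive terms of the helix form a strong exceptional collection. It has \emph{maximal length} if its classes span the numerical Grothendieck group. We consider three questions, which Alexey Elagin, Junyan Xu and Shizhuo Zhang \cite{EXZ} answered for line bundles.

\medskip
\textbf{Question 1.} On which surfaces does a full cyclic strong exceptional collection exist?

\textbf{Question 2.} How can such a collection be recognized from its Chern classes?

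\textbf{Question 3.} How can all such collections on a given surface be obtained?

\medskip
The case of line bundles was first studied by Lutz Hille and Markus Perling \cite{HP}. It was settled, in characteristic zero, by \cite[Theorem 1]{EXZ}. A surface with a cyclic strong exceptional collection of line bundles of maximal length is a \emph{weak del Pezzo surface}, that is, $-K_X$ is nef and the degree $K_X^2$ is positive. The converse fails for all weak del Pezzo surfaces of degrees $1$ and $2$ and for sixteen types of degrees $3$, $4$, $5$, and it holds for the remaining types.

Bundles of higher rank are known to help in two situations. Every del Pezzo surface has a full cyclic strong exceptional collection of vector bundles, see Michel Van den Bergh \cite[Proposition 7.3]{VdB}; these collections are studied in \cite{BS}, \cite{Bou} and \cite{NV}. Further, Ryu Tomonaga \cite{To} proved that a surface is weak del Pezzo if and only if it has a \emph{$2$-tilting bundle}, i.e., a tilting bundle whose endomorphism algebra has global dimension two. His construction uses universal extensions, so the indecomposable summands of his bundles need not be exceptional.

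Our main result answers Question 1. It shows that every exception in \cite[Theorem~1]{EXZ} is caused by the restriction on the rank.

\begin{theoremintro}[Propositions \ref{prop_necessary} and \ref{prop_existence}]
\label{theorem_1}
For a surface $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is a weak del Pezzo surface;
\item $X$ has a full cyclic strong exceptional collection of vector bundles containing $\O_X$;
\item $X$ has a cyclic strong exceptional collection of vector bundles of maximal length;
\item $\D^b(\coh X)$ has a full cyclic strong exceptional collection (of arbitrary objects).
\end{enumerate}
\end{theoremintro}

In particular, every weak del Pezzo surface carries a geometric helix in the sense of \cite{BS}, and a $2$-tilting bundle which is the direct sum of an exceptional collection (Corollary~\ref{cor_helix}).

Questions 2 and 3 are answered by the next theorem. By an \emph{exceptional basis} we mean a basis $(e_1,\ldots,e_n)$ of the numerical Grothendieck group with $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $j>i$. We put $e_{i+n}=e_i\otimes\omega_X^{-1}$, denote the rank by $r$, and let $\mu=-K_X\cdot c_1/r$ be the slope.

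\begin{theoremintro}[Section \ref{section_criterion}]
\label{theorem_2}
Let $X$ be a weak del Pezzo surface of degree $d$.
\begin{enumerate}
\item Passing to classes gives a bijection between cyclic strong exceptional collections of vector bundles of maximal length on $X$, up to isomorphism, and exceptional bases such that
\begin{enumerate}
\item[(a)] all ranks are positive and $\mu(e_1)\le\ldots\le\mu(e_n)\le\mu(e_1)+d$;
\item[(b)] for any integers $i<j$ with $\mu(e_i)=\mu(e_j)$, neither of the divisor classes $\pm(c_1(e_j)-c_1(e_i))$ is effective.
\end{enumerate}
\item Every cyclic strong exceptional collection of maximal length in $\D^b(\coh X)$ is full, and is the image of a collection from \textup{(1)} under an autoequivalence.
\end{enumerate}
\end{theoremintro}

For line bundles, conditions (a) and (b) reduce to the criterion of \cite[Theorem 5]{EXZ}. On del Pezzo surfaces (b) holds automatically, and there the theorem is known over $\mathbb C$, see \cite{KO}, \cite[Proposition 4.7]{Bou} and \cite[Proposition 4.18]{NV}.

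The $(-2)$-curves enter Theorem~\ref{theorem_2} only through classes of equal slope. We prove the existence part of Theorem~\ref{theorem_1} by constructing a basis for which all inequalities in (a) are strict. One such basis serves all weak del Pezzo surfaces with a given Picard lattice, so the classification of these surfaces by types is not needed.

\medskip
One step of the proof works in any dimension, and it has the following application.

\begin{theoremintro}[Section \ref{section_application}]
\label{theorem_3}
Let $(\EE_1,\ldots,\EE_n)$ be a full cyclic strong exceptional collection on a variety $X$. Then the generator $\oplus_{i=1}^n\EE_i$ of $\D^b(\coh X)$ has generation time $\dim X$.
\end{theoremintro}

For line bundles on surfaces this is \cite[Theorem 6]{EXZ}.

Two points are left open. We do not know whether a surface which is not weak del Pezzo can have a cyclic strong exceptional collection of maximal length; by Theorem~\ref{theorem_1} such a collection could neither be full nor consist of vector bundles. Also, we do not determine the smallest ranks possible in Theorem~\ref{theorem_1}(2).

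\medskip
The plan of the paper is the following. Section~\ref{section_prelim} collects known facts on restriction to an anticanonical curve, a technique taken from \cite{KO} and \cite{Ku}. In Section~\ref{section_bases} we compare exceptional bases with exceptional collections. In Section~\ref{section_operations} we recall, in numerical form, the tilting operation of Herzog \cite{He} and Bridgeland and Stern \cite{BS}, and use it to separate slopes. Theorems \ref{theorem_2}, \ref{theorem_1} and \ref{theorem_3} are proved in Sections \ref{section_criterion}, \ref{section_surfaces} and \ref{section_application} respectively.

\section{Exceptional objects and anticanonical curves}
\label{section_prelim}

Functors applied to complexes are derived, and $\Hom^i(\EE,\FF)=\Hom(\EE,\FF[i])$. An object $\EE$ is \emph{exceptional} if $\Hom^\bullet(\EE,\EE)=\k$. A collection $(\EE_1,\ldots,\EE_n)$ of exceptional objects is \emph{exceptional} if $\Hom^\bullet(\EE_j,\EE_i)=0$ for $j>i$. It is \emph{strong} if moreover $\Hom^p(\EE_i,\EE_j)=0$ for $p\ne0$ and all $i,j$, and \emph{full} if it generates $\D^b(\coh X)$.

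\subsection{The Euler form}

Let $X$ be a surface. The group $K_0(X)_{num}$ is free of rank at least~$3$. For a class $e$ put $\deg e=-K_X\cdot c_1(e)$. The Riemann--Roch formula reads
\begin{equation}
\label{eq_RR}
\chi(e,f)=r(e)\chi(f)+r(f)\chi(e)-r(e)r(f)\chi(\O_X)-r(f)\deg e-c_1(e)\cdot c_1(f).
\end{equation}
In particular, $\chi(e,f)=-c_1(e)\cdot c_1(f)$ for classes of rank zero, and in general
\begin{equation}
\label{eq_skew}
\langle e,f\rangle:=\chi(e,f)-\chi(f,e)=r(e)\deg f-r(f)\deg e.
\end{equation}

\begin{lemma}
\label{lemma_parity}
If $\chi(e,e)=1$, then $c_1(e)^2\equiv-1\pmod{r(e)}$ and $(r(e),\deg e)\ne(0,0)$.
\end{lemma}
\begin{proof}
The congruence follows from \eqref{eq_RR}. If $r(e)=0$, then $c_1(e)^2=-1$, so $\deg e$ is odd.
\end{proof}

\subsection{Weak del Pezzo surfaces}

A weak del Pezzo surface $X$ is $\mathbb F_0$, $\mathbb F_2$, or an iterated blow-up of $\P^2$ at no more than eight points, see \cite{De}. A class in $K_0(X)=K_0(X)_{num}$ is determined by $r$, $c_1$ and $\chi$, and the rank of this group is $12-K_X^2$. In any characteristic the linear system $|-K_X|$ contains an integral curve \cite[Proposition 2.12]{BT}. On each weak del Pezzo surface we fix such a curve and call it $C$. It is nef, $\omega_C\cong\O_C$, and $C$ may be singular.

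\subsection{Restriction to an anticanonical curve}

In this subsection $X$ is any surface with an integral curve $C\in|-K_X|$. For a perfect complex $F$ and any $G\in\D^b(\coh C)$, Serre duality gives $\Hom^i(F,G)\cong\Hom^{1-i}(G,F)^*$. A perfect complex $F$ on $C$ is \emph{spherical} if $\Hom^\bullet(F,F)=\k\oplus\k[-1]$.

\begin{lemma}
\label{lemma_restriction}
Let $\EE,\FF\in\D^b(\coh X)$. If $\EE$ is exceptional, then $\EE|_C$ is spherical. If $\Hom^\bullet(\FF,\EE)=0$, then the restriction map $\Hom^\bullet(\EE,\FF)\to\Hom^\bullet(\EE|_C,\FF|_C)$ is bijective.
\end{lemma}
\begin{proof}
The sequence $0\to\omega_X\to\O_X\to\O_C\to0$ and Serre duality on $X$ give a triangle
$$\RHom(\FF,\EE)^*[-2]\to\RHom(\EE,\FF)\to\RHom(\EE|_C,\FF|_C),$$
which implies both statements.
\end{proof}

Stability of bundles on $C$ refers to the slope $\chi/r$. The next proposition goes back to Atiyah \cite{At} for smooth $C$, and to Burban and Kreu\ss ler \cite{BuK} for singular $C$. We include a proof that does not depend on the characteristic.

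\begin{proposition}
\label{prop_spherical}
Let $F$ be a spherical object on $C$.
\begin{enumerate}
\item Up to a shift, $F$ is a stable vector bundle or the structure sheaf of a smooth point.
\item The rank and the degree of $F$ are coprime. The rank and the determinant of $F$ determine $F$ up to a shift.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The object $F$ is indecomposable. Let $G^q$ be the cohomology sheaves of $F^\vee\otimes F$. The hypercohomology spectral sequence degenerates on a curve, so
\begin{equation}
\label{eq_hyper}
\dim\Hom^q(F,F)=h^0(G^q)+h^1(G^{q-1}).
\end{equation}
For a closed point $x\in\Supp F$, represent the stalk $F_x$ by a minimal complex of free $\O_{C,x}$-modules $P=(P^a\to\ldots\to P^b)$ with $P^a,P^b\ne0$. By Nakayama's lemma,
\begin{equation}
\label{eq_top}
G^{b-a}_x=H^{-a}(P^\vee)\otimes H^b(P)\ne0.
\end{equation}

Suppose $\Supp F$ is finite. Then it is one point $x$, and $b-a\le1$ by \eqref{eq_hyper} and \eqref{eq_top}. Since $P$ is generically exact, $b-a=1$ and the differential is injective. So $F$ is a shift of a sheaf of finite length with only scalar endomorphisms, and this sheaf is $\O_x$. As $F$ is perfect, $x$ is smooth.

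Suppose $\Supp F=C$. The identity is a non-torsion section of $G^0$. The trace $G^0\to\O_C$ is generically surjective, so $h^1(G^0)\ge h^1(\O_C)=1$. By \eqref{eq_hyper}, the only global sections of $\oplus_qG^q$ are the multiples of the identity. Hence all $G^q$ are torsion-free. We now use \cite[Theorem 3.1]{HW}: over a one-dimensional local hypersurface domain, if the tensor product of two nonzero finitely generated modules is torsion-free, then one of the modules is free. (Over a discrete valuation ring this is obvious.) Thus one of the factors in \eqref{eq_top} is free. By minimality, the first or the last term of $P$ splits off as a direct summand of the complex. The argument applies again to the remaining summand, and we conclude that all differentials of $P$ vanish. So the cohomology sheaves of $F$ are locally free. There are no $\Hom^{\ge2}$ between bundles on a curve, hence $F$ is the sum of its shifted cohomology sheaves. Therefore $F$ is a shift of a bundle $V$ with $\End V=\k$.

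Let $0\ne V'\subset V$ be a subsheaf of smaller rank whose slope is at least that of $V$. Then $\chi(V,V')\ge0$ and $\Hom^1(V,V')=\Hom(V',V)^*\ne0$, so there is a nonzero map $V\to V'$. It gives a non-scalar endomorphism of $V$, which is impossible. Thus $V$ is stable.

(2) Consider two autoequivalences of the category of perfect complexes: tensoring by $\O_C(y)$ for a smooth point $y$, and the twist along the spherical object $\O_C$ \cite[Proposition~2.10]{ST}. They send the pair (rank, determinant) $=(r,\delta)$ to $(r,\delta(ry))$ and $(r-\deg\delta,\delta)$. On pairs (rank, degree) they generate $SL_2(\Z)$. This reduces both statements to the case of rank zero. In that case $F=\O_x[m]$ by (1), the degree is $\pm1$, and $x$ is determined by $\det F=\O_C(\pm x)$ because $C$ has arithmetic genus one.
\end{proof}

\section{Helices and exceptional bases}
\label{section_bases}

\subsection{Helices}

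Any $n$ consecutive terms of a helix are called a \emph{thread}. By Serre duality, threads of the helix of an exceptional collection are exceptional collections, and threads of the helix of an exceptional basis are exceptional bases. If one thread is full then all are, see \cite{Bo}.

The next proposition holds in any dimension. Rotations of a helix are used for a related purpose in \cite{HK}.

\begin{proposition}
\label{prop_vanishing}
Let $(\EE_1,\ldots,\EE_n)$ be a full cyclic strong exceptional collection on a variety~$X$. Then $\Hom^p(\EE_i,\EE_j)=0$ for all $p>0$ and all integers $i\le j$.
\end{proposition}
\begin{proof}
By \cite{Bo}, $\D^b(\coh X)$ is equivalent to the homotopy category of bounded complexes whose terms are finite direct sums of the objects $\EE_1,\ldots,\EE_n$. Represent $\EE_{n+1}$ by a minimal complex $P$, so that every nonzero component of the differential has the form $\EE_i\to\EE_j$ with $i<j$. Let $P^b$ be its last nonzero term. We claim that $b\le0$.

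Suppose $b>0$. If $\EE_j$ is a summand of $P^b$, then by minimality its inclusion is a nonzero element of $\Hom^b(\EE_j,\EE_{n+1})$. The thread $(\EE_2,\ldots,\EE_{n+1})$ is strong, so $j=1$. No component of the differential ends in $\EE_1$, hence $\EE_1[-b]$ is a direct summand of the indecomposable object $\EE_{n+1}$. Thus $\EE_1\otimes\omega_X^{-1}\cong\EE_1[-b]$. This is impossible, as the top cohomology sheaves of the two sides lie in different degrees.

Applying the claim to every thread, we see that each $\EE_{j}$ is an iterated extension of objects $\EE_l[m]$ with $j-n\le l<j$ and $m\ge0$. By induction, each $\EE_j$ with $j\ge i$ is an iterated extension of objects $\EE_l[m]$ with $i\le l<i+n$ and $m\ge0$. On these objects $\Hom^p(\EE_i,-)$ vanishes for $p>0$.
\end{proof}

From now until Section~\ref{section_application}, $X$ is a surface. For an exceptional basis we write $r_i=r(e_i)$ and $\mu_i=\mu(e_i)$, so that $r_{i+n}=r_i$ and $\mu_{i+n}=\mu_i+K_X^2$.

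\begin{definition}
An exceptional basis is \emph{convex} if $r_i>0$ and $\mu_i\le\mu_{i+1}$ for all $i\in\Z$. It is \emph{strictly convex} if moreover $\mu_i<\mu_{i+1}$ for all $i$.
\end{definition}

Convexity is condition (a) of Theorem~\ref{theorem_2}. The name refers to the polygon attached to the basis in \cite{HP}, \cite{Pe} and \cite{NV}.

\begin{lemma}
\label{lemma_convex}
Let $(\EE_1,\ldots,\EE_n)$ be a cyclic strong exceptional collection of maximal length on a surface $X$, and let $e_i=[\EE_i]$. Then $K_X^2>0$, and one of the bases $(e_i)$, $(-e_i)$ is convex.
\end{lemma}
\begin{proof}
For $i<j<i+n$ we have $\langle e_i,e_j\rangle=\chi(e_i,e_j)\ge0$. By \eqref{eq_skew},
\begin{equation}
\label{eq_sum}
\chi(e_i,e_j)+\chi(e_j,e_{i+n})=r_ir_jK_X^2.
\end{equation}
So for distinct $i,j\in\{1,\ldots,n\}$ we have $r_ir_jK_X^2\ge0$, and in the case of equality $\chi(e_i,e_j)=\chi(e_j,e_i)=0$. If $K_X^2=0$, then $\chi$ is positive definite, which contradicts $\chi(\O_x,\O_x)=0$ for a point $x$. If $r_i=0$, then $\langle e_i,-\rangle=0$, so $\deg e_i=0$, which contradicts Lemma~\ref{lemma_parity}. Hence $r_ir_jK_X^2>0$. Since $n\ge3$, two of the ranks have the same sign. So $K_X^2>0$ and all ranks have the same sign. Finally, $r_ir_{i+1}(\mu_{i+1}-\mu_i)=\chi(e_i,e_{i+1})\ge0$.
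\end{proof}

\subsection{From classes to bundles}

We use the following known fact: \emph{on a del Pezzo surface in characteristic zero, every member of positive rank of an exceptional basis is the class of an exceptional bundle}, see \cite[Proposition 4.18]{NV}. Indeed, the basis can be mutated to a basis of classes of line bundles \cite[Theorem 10.9]{Pe}, these line bundles form an exceptional collection \cite{EL}, the collection can be mutated back, and exceptional objects of nonzero rank are shifts of bundles \cite[Propositions 2.9, 2.10]{KO}.

We pass to weak del Pezzo surfaces by specialization. Deformation to a del Pezzo surface is also used in \cite{IOU} to study exceptional collections on $\mathbb F_2$.

\begin{proposition}
\label{prop_realization}
Let $X$ be a weak del Pezzo surface and let $e$ be a member of an exceptional basis with $r=r(e)>0$. Then $e$ is the class of an exceptional bundle, unique up to isomorphism. In particular, $r$ and $\deg e$ are coprime.
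\end{proposition}
\begin{proof}
Let $R$ be a complete discrete valuation ring with residue field $\k$ and fraction field of characteristic zero. There is a smooth projective family $\XX\to\Spec R$ with special fiber $X$ whose geometric generic fiber $Y$ is a del Pezzo surface. For $\mathbb F_0$ take $\P^1_R\times_R\P^1_R$. For $\mathbb F_2$ projectivize the extension of $\O(1)$ by $\O(-1)$ on $\P^1_R$ given by a uniformizer. For a blow-up of $\P^2$, lift the centers successively to sections. The sections through a given closed point are Zariski dense in the generic fiber, so they can be chosen in general position. In all cases restriction gives $\Pic X\cong\Pic\XX\cong\Pic Y$. Using $(r,c_1,\chi)$ we identify $K_0(X)$ with $K_0(Y)$, and this preserves the Euler form by \eqref{eq_RR}.

Let $V$ be an exceptional bundle of class $e$ on $Y$. After a finite extension of $R$ it is defined on the generic fiber. Its restriction to an integral anticanonical curve of $Y$ is stable, by Lemma~\ref{lemma_restriction} and Proposition~\ref{prop_spherical}. A saturated subsheaf $0\ne V'\subsetneq V$ is locally free and restricts to a subsheaf on this curve. Hence $\mu(V')<\mu(V)$, and so $\mu(V')\le\mu(V)-1/r^2$.

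Choose $H_0\in\Pic\XX$ such that $H_1=c_1(e)+rH_0$ is relatively ample, and put $H=H_1-rNK_{\XX/R}$ with $N\gg0$. Then $H$ is relatively ample. The $H_1$-slopes of subsheaves of $V$ are bounded above, so $V$ is slope stable with respect to $H$. By Lemma~\ref{lemma_parity}, $H\cdot c_1(e)\equiv-1\pmod r$.

Langton's theorem (\cite{La}; see \cite[Theorem 5.1]{Lr} for smooth projective families) says that a slope semistable torsion-free sheaf on the generic fiber extends to an $R$-flat coherent sheaf on $\XX$ whose special fiber is torsion-free and slope semistable. We obtain an $H$-semistable torsion-free sheaf $\FF$ of class $e$ on $X$. Its rank and $H$-degree are coprime, so the bundle $\EE=\FF^{\vee\vee}$ is $H$-stable. Hence $\End\EE=\k$, and $\Hom^2(\EE,\EE)=\Hom(\EE,\EE\otimes\omega_X)^*=0$ because $H\cdot K_X<0$. Now
$$1-\dim\Hom^1(\EE,\EE)=\chi(\EE,\EE)=1+2r\length(\EE/\FF).$$
Therefore $\EE=\FF$, and this bundle is exceptional. Coprimality follows by applying Proposition~\ref{prop_spherical}(2) to $\EE|_C$.

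Let $\EE'$ be another exceptional bundle of class $e$. The bundles $\EE|_C$ and $\EE'|_C$ are stable of the same slope. A nonzero map $\EE'\to\EE\otimes\omega_X$, divided by the largest possible power of the equation of $C$, would give a nonzero map $\EE'|_C\to(\EE\otimes\omega_X^m)|_C$ with $m\ge1$, contrary to stability. So $\Hom^2(\EE,\EE')=0$, and in the same way $\Hom(\EE,\EE'\otimes\omega_X)=0$. Since $\chi(\EE,\EE')=1$, there is a nonzero map $\varphi\colon\EE\to\EE'$. Its restriction to $C$ is nonzero, hence invertible. Thus $\det\varphi$ is a nonzero section of $\O_X$, and $\varphi$ is an isomorphism.
\end{proof}

\subsection{Fullness}

For vector bundles on surfaces of degree $\ge2$ in characteristic zero, the next statement is due to Kuleshov \cite[Theorem 3.1.8]{Ku}. The idea of projecting a general point of an anticanonical curve comes from Pirozhkov \cite{Pi} and from Borisov and Kemboi \cite{BoK}.

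\begin{proposition}
\label{prop_full}
Let $(\EE_1,\ldots,\EE_n)$ be an exceptional collection of maximal length on a weak del Pezzo surface $X$, consisting of objects of nonzero rank. Then it is full.
\end{proposition}
\begin{proof}
Let $\A$ be the admissible subcategory generated by the collection. All objects of $\A^\perp$ have zero class in $K_0(X)$.

An integral curve $\Gamma\ne C$ with $\Gamma\cdot C=1$ has $\Gamma^2\ge-1$ by adjunction. By the Hodge index theorem such curves lie in finitely many classes, and the class of $\Gamma$ determines the point $\Gamma\cap C$. So we can choose a smooth point $x\in C$ lying on none of them.

\emph{Step 1: $x$ is not in the support of any object of $\A^\perp$.}
Consider the triangle $P\to\O_x\to Q$ with $P\in\A$ and $Q\in\A^\perp$. We have $[P]=[\O_x]$, so $P\ne0$. Since $\Hom(P,\O_x)=\Hom(P,P)\ne0$, the point $x$ lies in $\Supp P$.

Let $\pi$ be the blow-up of $x$ and $E$ its exceptional curve. The collection $(\pi^*\EE_1,\ldots,\pi^*\EE_n,\O_E)$ is exceptional. As $\pi_*\O_E=\O_x$, the left mutation of $\O_E$ through the other members is the cone $M$ of $\pi^*P\to\O_E$. So $M$ is exceptional. The strict transform of $C$ is anticanonical and isomorphic to $C$. Restricting to it we get a triangle
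$$P|_C\to\O_x\to M|_C,$$
in which $M|_C$ is spherical of rank zero and determinant $\O_C(x)$. By Proposition~\ref{prop_spherical}, $M|_C$ is a shift of $\O_x$. Hence the cohomology sheaves of $P|_C$ are supported at $x$ and have total length at most two.

Let $\HH^q$ be the cohomology sheaves of $P$. Since $C$ is a Cartier divisor, $\Tor_0(\HH^q,\O_C)$ embeds into the $q$-th cohomology sheaf of $P|_C$. So $\HH^q$ is a torsion sheaf whose support meets $C$ at most in $x$. Let $D_q\ge0$ be the divisorial part of this support, counted with multiplicities. Then
$$0\le D_q\cdot C=\length\Tor_0(\HH^q,\O_C)-\length\Tor_1(\HH^q,\O_C),$$
and so $\sum_qD_q\cdot C\le2$. Also $\sum_q(-1)^qD_q\cdot C=c_1(P)\cdot C=0$. Hence $D_q\cdot C\le1$ for all $q$, and by the choice of $x$ no $D_q$ passes through $x$. Thus $x$ is an isolated point of $\Supp P$, and $P$ has a nonzero direct summand $P_0\in\A$ supported at $x$. If $x\in\Supp\GG$, then $P_0^\vee\otimes\GG$ is a nonzero complex supported at $x$, so $\Hom^\bullet(P_0,\GG)\ne0$ and $\GG\notin\A^\perp$.

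\emph{Step 2: $\EE_i\otimes\omega_X\in\A$ for $1\le i\le n$.}
Consider the triangle
$$P_i\xrightarrow{\ \varphi\ }\EE_i\otimes\omega_X\to Q_i,\qquad P_i\in\A,\quad Q_i\in\A^\perp.$$
The object $P_i[2]$ is the image of $\EE_i$ under the Serre functor of $\A$, so $P_i$ is exceptional. It has the same class as $\EE_i\otimes\omega_X$. By Proposition~\ref{prop_spherical}, both objects restrict to shifted bundles on $C$. By Step 1, $\varphi$ is invertible near $x$. So up to a shift $\varphi|_C$ is an injective map between bundles of the same rank and degree, hence an isomorphism. Therefore $\Supp Q_i$ does not meet $C$, and $Q_i\otimes\omega_X\cong Q_i$. By Serre duality $\Hom^1(Q_i,P_i)=\Hom^1(P_i,Q_i)^*=0$. The triangle splits, and $Q_i=0$ since $\EE_i\otimes\omega_X$ is indecomposable.

By Step 2 and Serre duality, ${}^\perp\A\subset\A^\perp$. So the decomposition $\D^b(\coh X)=\langle\A,{}^\perp\A\rangle$ is completely orthogonal. As $X$ is connected, ${}^\perp\A=0$.
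\end{proof}

\section{Operations with convex bases}
\label{section_operations}

In this section $X$ is a weak del Pezzo surface and all arguments are numerical. We write $[a]_+=\max(a,0)$. The first two subsections give a direct numerical proof of the known correspondence between tilts of helices and mutations of quivers \cite{He}, \cite{BS}.

\subsection{The matrix of a helix}

Let $(e_1,\ldots,e_n)$ be an exceptional basis. Define the dual basis $(s_j)$ by $\chi(e_i,s_j)=\delta_{ij}$, and put
$$b_{ij}=\langle s_i,s_j\rangle.$$
We regard the indices of the skew-symmetric matrix $(b_{ij})$ and of the ranks $r_i$ as residues modulo $n$, and call these residues \emph{labels}.

\begin{lemma}
\label{lemma_matrix}
One has $\chi(s_i,s_i)=1$, and for all $i\in\Z$
\begin{equation}
\label{eq_relation}
e_{i+n}=e_i-\sum_{j=i+1}^{i+n-1}b_{ij}e_j.
\end{equation}
In particular, $\sum_jb_{ij}r_j=0$, and all threads of the helix give the same matrix $(b_{ij})$.
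\end{lemma}
\begin{proof}
Any class $u$ equals $\sum_{j=1}^n\chi(u,s_j)e_j$. The Gram matrix of $(e_i)$ is unitriangular, so $s_i\in e_i+\sum_{j<i}\Z e_j$. Hence $\chi(s_i,s_j)$ equals $0$ for $i<j$, equals $1$ for $i=j$, and equals $b_{ij}$ for $i>j$. By Serre duality $\chi(s_i\otimes\omega_X^{-1},s_j)=\chi(s_j,s_i)$. Therefore, for $1\le i\le n$,
$$s_i=e_i+\sum_{1\le j<i}b_{ij}e_j,\qquad s_i\otimes\omega_X^{-1}=e_i-\sum_{i<j\le n}b_{ij}e_j.$$
Twisting the first equality by $\omega_X^{-1}$ and comparing with the second, we get \eqref{eq_relation} for these $i$, and then for all $i$ by periodicity. The last two claims follow by taking ranks in \eqref{eq_relation} and by uniqueness of its coefficients.
\end{proof}

\subsection{Tilts}

Suppose now that the basis is convex. Put $\beta_j=b_{1j}$ for $1\le j\le n+1$, so that $\beta_1=\beta_{n+1}=0$. For $1\le m\le n$ define
\begin{equation}
\label{eq_fm}
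f_m=e_1-\sum_{j=2}^m\beta_je_j=e_{n+1}+\sum_{j=m+1}^n\beta_je_j.
\end{equation}
The first expression shows that $\chi(e_j,f_m)=0$ for $m<j\le n$. The second shows that $\chi(f_m,e_j)=0$ for $2\le j\le m$. Pairing the second with the first gives $\chi(f_m,f_m)=\chi(e_{n+1},e_1)=1$. So $(e_2,\ldots,e_m,\pm f_m,e_{m+1},\ldots,e_n)$ is an exceptional basis. The same expressions give
\begin{equation}
\label{eq_pairing}
\langle f_m,e_m\rangle=\beta_m,\qquad\langle f_m,e_{m+1}\rangle=\beta_{m+1}.
\end{equation}
Taking $m=1$ in each thread, we see that
\begin{equation}
\label{eq_adjacent}
b_{i,i+1}=\langle e_i,e_{i+1}\rangle.
\end{equation}

\begin{lemma}
\label{lemma_signs}
There is an index $m$ with $2\le m\le n-1$ such that $r(f_m)<0$, $\beta_j\ge0$ for $j\le m$, and $\beta_j\le0$ for $j>m$.
\end{lemma}
\begin{proof}
Put $x_i=e_{i+1}/r_{i+1}-e_i/r_i$ and $A_i=c_1(x_i)\in\Pic(X)\otimes\Q$. The $n$-periodic sequence $(A_i)$ is the toric system of the basis in the sense of \cite{HP} and \cite{Pe}. The classes $x_i$ have rank zero, so $A_i\cdot A_j=-\chi(x_j,x_i)$. This gives
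\begin{equation}
\label{eq_toric}
A_i\cdot A_{i+1}=r_{i+1}^{-2}>0,\qquad A_i\cdot A_j=0\quad\text{for}\quad i+2\le j\le i+n-2.
\end{equation}
Let $\rho_i=r(f_i)$. Then $\rho_1=\rho_n=r_1>0$ and $\rho_{i-1}-\rho_i=\beta_ir_i$. By \eqref{eq_relation},
$$\sum_{i=1}^n\rho_ix_i=e_{n+1}-e_1+\sum_{i=2}^n\beta_ie_i=0,\qquad\text{hence}\qquad\sum_{i=1}^n\rho_iA_i=0.$$

We claim that the set $S=\{i\mid\rho_i<0\}\subset\{2,\ldots,n-1\}$ consists of consecutive integers. For a maximal segment $I$ of $S$ put
$$D_I=-\sum_{i\in I}\rho_iA_i=\sum_{j\notin I}\rho_jA_j.$$
Multiply these two expressions. By \eqref{eq_toric} only indices $j$ adjacent to $I$ contribute, and for them $\rho_j\ge0$. So $D_I^2\ge0$. Also $D_I\cdot A_l>0$ for $l=\min I-1$, so $D_I\ne0$. Suppose $J$ is another maximal segment, to the right of $I$. Then $D_I\cdot D_J=0$, and by the Hodge index theorem the nonzero classes $D_I$ and $D_J$ are proportional. This contradicts $D_J\cdot A_l=0$, and proves the claim.

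Put $\gamma_i=\beta_i/r_i$. By \eqref{eq_pairing} and \eqref{eq_skew},
\begin{equation}
\label{eq_gamma}
\gamma_{i+1}-\gamma_i=\langle f_i,x_i\rangle=\rho_i(\mu_{i+1}-\mu_i).
\end{equation}
By the claim and convexity, the sequence $\gamma_1,\ldots,\gamma_{n+1}$ is first non-decreasing, then non-increasing, and then non-decreasing. It starts and ends with zero, so no negative term precedes a positive one. Both signs occur, because $e_{n+1}\ne e_1$ and $\sum\beta_ir_i=0$. Let $m$ be the last index with $\gamma_m>0$. Then $\rho_m<0$ by \eqref{eq_gamma}.
\end{proof}

\begin{definition}
With $m$ as in the proof of Lemma~\ref{lemma_signs}, the basis
$$(e_2,\ldots,e_m,-f_m,e_{m+1},\ldots,e_n)$$
is called the \emph{tilt} at the label $1$. The class $-f_m$ inherits the label of $e_1$, and the other classes keep their labels, although the cyclic order of the labels changes. The tilt at a label $k$ is defined in the same way, using a thread that starts with this label.
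\end{definition}

\begin{proposition}
\label{prop_tilt}
The tilt of a convex basis at a label $k$ is a convex basis. Its matrix is given, for $i,j\ne k$, by
\begin{equation}
\label{eq_mutation}
b'_{kj}=-b_{kj},\qquad b'_{ij}=b_{ij}+[b_{ki}]_+b_{kj}-[b_{kj}]_+b_{ki}.
\end{equation}
Its ranks satisfy, for all $j\ne k$,
\begin{equation}
\label{eq_growth}
r'_j=r_j,\qquad r'_k\ge|b_{kj}|\,r_j-r_k.
\end{equation}
\end{proposition}
\begin{proof}
Let $k=1$. By Lemma~\ref{lemma_signs}, the new class $e'=-f_m=-e_1+\sum_{j=2}^n[b_{1j}]_+e_j$ has positive rank. By \eqref{eq_pairing}, $\langle e_m,e'\rangle=\beta_m\ge0$ and $\langle e',e_{m+1}\rangle=-\beta_{m+1}\ge0$. So $\mu_m\le\mu(e')\le\mu_{m+1}$, and the new basis is convex. Its dual basis is $s'_1=-s_1$, $s'_j=s_j+[b_{1j}]_+s_1$, which gives \eqref{eq_mutation}. Since $\sum_jb_{1j}r_j=0$, we have
$$r_1+r'_1=\sum_j[b_{1j}]_+r_j=\sum_j[-b_{1j}]_+r_j,$$
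which gives \eqref{eq_growth}.
\end{proof}

\subsection{Separating the slopes}

The following proposition is the main step of our construction. It is close in spirit to a theorem of Warkentin \cite[Theorem 3.2]{Wa}, by which a connected quiver of infinite mutation type can be mutated until every two vertices are joined by arrows. Here we control the ranks directly and leave one member of the basis untouched.

\begin{proposition}
\label{prop_separate}
Let $o,p,q$ be three distinct labels of a convex basis, and suppose $|b_{pq}|\ge3$. Then some sequence of tilts at labels other than $o$ transforms the basis into one with pairwise distinct ranks. The resulting basis is strictly convex.
\end{proposition}
\begin{proof}
Call an ordered pair $(p,q)$ of labels other than $o$ \emph{leading} if $|b_{pq}|\ge3$ and $r_p$ is maximal among all ranks. Call a tilt a \emph{record} if the new rank is greater than all ranks before the tilt.

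If $|b_{pq}|\ge3$ and $r_q\le r_p$, then the tilt at $q$ preserves $|b_{pq}|$ and gives $r'_q\ge2r_p$, by Proposition~\ref{prop_tilt}. So by tilting repeatedly at whichever of the two given labels has the smaller rank, we reach a basis with a leading pair. For the same reason, if $(p,q)$ is leading, then the tilt at $q$ is a record, and afterwards $(q,p)$ is leading.

\textbf{Claim.} Suppose a basis has a leading pair, and let $j\ne o$ be a label. Then after finitely many record tilts at labels other than $o$ there is a leading pair of the form $(i,j)$.

Let $(p,q)$ be leading. The claim is clear if $j\in\{p,q\}$, so assume otherwise. Put $p_t=p$ for even $t$ and $p_t=q$ for odd $t$. Let $b^{(t)}$ be the matrix after the tilts at $p_1,\ldots,p_t$. These tilts are records, and after them $(p_t,p_{t+1})$ is leading. Write $b_{qp}=\varepsilon h$ with $\varepsilon=\pm1$ and $h\ge3$. Then $b^{(t)}_{p_{t+1}p_t}=\varepsilon h$ for all $t\ge0$. Put
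$$y_t=\varepsilon\,b^{(t)}_{p_tj}.$$
It suffices to find $t$ with $|y_t|\ge3$. By \eqref{eq_mutation} we have $y_{t+1}=-\varepsilon\,b^{(t)}_{p_{t+1}j}$ and
$$y_{t+2}=-\varepsilon\,b^{(t+1)}_{p_tj}=-y_t+[\varepsilon h]_+y_{t+1}+h[-\varepsilon y_{t+1}]_+.$$
For either sign $\varepsilon$ this means
\begin{equation}
\label{eq_recurrence}
y_t+y_{t+2}=h[y_{t+1}]_+.
\end{equation}
Two consecutive terms $y_t,y_{t+1}$ cannot both vanish. Indeed, by \eqref{eq_skew} the entries of $b^{(t)}$ are the determinants of pairs of vectors $v_i=(r(s_i),\deg s_i)\in\Z^2$, where $(s_i)$ is the current dual basis. The vectors $v_p,v_q$ are linearly independent, and $v_j\ne0$ by Lemmas \ref{lemma_matrix} and \ref{lemma_parity}.

Suppose $|y_t|\le2$ for all $t$. Then \eqref{eq_recurrence} gives $y_t\le1$ for $t\ge1$, and then $y_t\le0$ for $t\ge2$. Hence $y_2+y_4=y_3+y_5=0$, and $y_2=y_3=0$. This contradiction proves the Claim.

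By the Claim, we can perform a sequence of record tilts in which every label other than $o$ occurs. At the end, of any two labels the one tilted more recently has the greater rank. So the ranks are pairwise distinct. By Proposition~\ref{prop_realization}, the rank of a member of the helix is the denominator of its slope. Hence consecutive members have different slopes.
\end{proof}

\section{Cyclic strong exceptional collections on weak del Pezzo surfaces}
\label{section_criterion}

Here we prove Theorem~\ref{theorem_2}. Let $X$ be a weak del Pezzo surface. Given a convex basis, we denote by $\FF_i$, $i\in\Z$, the exceptional bundle of class $e_i$ from Proposition~\ref{prop_realization}. By uniqueness, $\FF_{i+n}\cong\FF_i\otimes\omega_X^{-1}$. The restrictions $V_i=\FF_i|_C$ are stable of slope $\mu_i$.

\begin{lemma}
\label{lemma_roots}
A convex basis satisfies condition \textup{(b)} of Theorem~\ref{theorem_2} if and only if the bundles $V_i$, $i\in\Z$, are pairwise non-isomorphic. In this case $\Hom(V_j,V_i)=0$ for all $j>i$.
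\end{lemma}
\begin{proof}
Let $i<j$ and $\mu_i=\mu_j$, so that $j<i+n$. By coprimality $r_i=r_j$. Also $\chi(e_i,e_j)=\chi(e_j,e_i)=0$. So $D=c_1(e_j)-c_1(e_i)$ satisfies
$$D\cdot K_X=0,\qquad D^2=-\chi(e_j-e_i,e_j-e_i)=-2.$$
By Proposition~\ref{prop_spherical}(2), $V_i\cong V_j$ if and only if $\O_C(D)$ is trivial.

An effective divisor in $|D|$ or $|-D|$ has zero intersection with $C$. As $C$ is integral and $C^2>0$, such a divisor is disjoint from $C$, and $\O_C(D)$ is trivial. Conversely, suppose $\O_C(D)$ is trivial and $h^0(D)=0$. The restriction sequence shows that $h^1(-D)=h^1(K_X+D)>0$. We have $\chi(-D)=0$, and $h^2(-D)=h^0(K_X+D)=0$ because $(K_X+D)\cdot C<0$. Hence $h^0(-D)>0$.

The last assertion follows from stability.
\end{proof}

\begin{proposition}
\label{prop_sufficient}
If a convex basis satisfies \textup{(b)}, then $(\FF_1,\ldots,\FF_n)$ is a full cyclic strong exceptional collection.
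\end{proposition}
\begin{proof}
Let $j>i$. A nonzero map $\FF_j\to\FF_i$, divided by the largest possible power of the equation of $C$, would give a nonzero map $V_j\to V_{i-mn}$ with $m\ge0$. By Lemma~\ref{lemma_roots} it follows that $\Hom(\FF_j,\FF_i)=0$ for all $j>i$.

Now let $i<j<i+n$. Then also $\Hom^2(\FF_j,\FF_i)=\Hom(\FF_i,\FF_{j-n})^*=0$. Since $\chi(e_j,e_i)=0$, we get $\Hom^\bullet(\FF_j,\FF_i)=0$. By Lemma~\ref{lemma_restriction}, $\Hom^\bullet(\FF_i,\FF_j)=\Hom^\bullet(V_i,V_j)$. This space is concentrated in degree zero, because $\Hom^1(V_i,V_j)=\Hom(V_j,V_i)^*=0$. So every thread is strong exceptional. Fullness follows from Proposition~\ref{prop_full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_2}]
Let $(\EE_1,\ldots,\EE_n)$ be a cyclic strong exceptional collection of maximal length in $\D^b(\coh X)$. By Lemma~\ref{lemma_convex}, after a common shift the classes $e_i=[\EE_i]$ form a convex basis. The collection is full by Proposition~\ref{prop_full}. By Proposition~\ref{prop_spherical}(2), $\EE_i|_C\cong V_i[m_i]$ for some integers $m_i$, and $m_{i+n}=m_i$. For $i<j<i+n$, Lemma~\ref{lemma_restriction} gives
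\begin{equation}
\label{eq_compare}
\Hom^\bullet(\EE_i,\EE_j)\cong\Hom^\bullet(V_i[m_i],V_j[m_j]).
\end{equation}
If $\mu_i=\mu_j$, the left side is concentrated in degree zero and has Euler characteristic zero. So it vanishes, and $V_i\not\cong V_j$. By Lemma~\ref{lemma_roots}, the basis satisfies (b). Together with Propositions \ref{prop_realization} and \ref{prop_sufficient}, this proves (1).

If $\mu_i<\mu_j$, then $\Hom(V_i,V_j)\ne0$, and \eqref{eq_compare} forces $m_i=m_j$. For any $i<j<i+n$ we have $\mu_i<\mu_j$ or $\mu_j<\mu_{i+n}$. So all $m_i$ are equal, and after a common shift they are zero. By \eqref{eq_compare} and Lemma~\ref{lemma_roots}, restriction to $C$ gives isomorphisms of algebras
$$\End(\oplus_{i=1}^n\EE_i)\cong\End(\oplus_{i=1}^nV_i)\cong\End(\oplus_{i=1}^n\FF_i)$$
that match the projections onto the summands. Each of the two full strong exceptional collections identifies $\D^b(\coh X)$ with the bounded derived category of modules over this algebra \cite{Bo}. Composing one identification with the inverse of the other, we get an autoequivalence sending $\FF_i$ to $\EE_i$ for all $i$. This proves (2).
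\end{proof}

\section{Surfaces with cyclic strong exceptional collections}
\label{section_surfaces}

In Theorem~\ref{theorem_1}, condition (2) clearly implies (3) and (4). The next two propositions give the other implications.

\begin{proposition}
\label{prop_necessary}
Let $(\EE_1,\ldots,\EE_n)$ be a cyclic strong exceptional collection of maximal length on a surface $X$. Suppose it is full or consists of vector bundles. Then $X$ is a weak del Pezzo surface.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma_convex}, $K_X^2>0$. The class of $\O_X$ is an integral combination of the classes $[\EE_i]$, so some $\EE_l$ has rank invertible in $\k$. The trace then makes $\O_X$ a direct summand of $\EE_l^\vee\otimes\EE_l$. In particular, $H^1(\O_X)=H^2(\O_X)=0$. Assume that $-K_X$ is not nef, and let $\Gamma$ be an integral curve with $\kappa=K_X\cdot\Gamma>0$.

\emph{Case 1: the collection is full.}
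For $p>0$ and $m\ge0$, the space $H^p(-mK_X)$ is a direct summand of $\Hom^p(\EE_l,\EE_{l+mn})$, which is zero by Proposition~\ref{prop_vanishing}. So $h^0(-K_X)=K_X^2+1$, and $K_X$ has negative degree with respect to an ample class. Hence for $m\gg0$
$$h^2(-mK_X-\Gamma)=h^0((m+1)K_X+\Gamma)=0.$$
The restriction sequence now gives $H^1(\O_\Gamma(-mK_X))=0$. But $\chi(\O_\Gamma(-mK_X))=\chi(\O_\Gamma)-m\kappa$ is negative for $m\gg0$, a contradiction.

\emph{Case 2: the $\EE_i$ are vector bundles.}
By \eqref{eq_sum}, $\Hom(\EE_i,\EE_j)\ne0$ for some $i<j<i+n$. On the other hand,
$$\Hom(\EE_i,\EE_j\otimes\omega_X^2)=\Hom^2(\EE_j,\EE_{i+n})^*=0.$$
Hence $h^0(2K_X)=0$, and $h^0(-K_X)\ge K_X^2+1\ge2$. The curve $\Gamma$ is a fixed component of $|-K_X|$, so $-K_X\sim\Gamma+Z$ with $Z$ effective and nonzero. Then $h^1(\O_\Gamma)=h^2(-\Gamma)=h^0(-Z)=0$, and $\Gamma\cong\P^1$.

For all $i<j<i+n$ we have $\Hom^1(\EE_i,\EE_j)=0$ and
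$$\Hom^2(\EE_i,\EE_j(-\Gamma))=\Hom(\EE_j,\EE_i(-Z))^*=0.$$
Therefore $\Hom^1(\EE_i|_\Gamma,\EE_j|_\Gamma)=0$. Let $a_i^-\le a_i^+$ be the smallest and the largest degree in the splitting of $\EE_i|_\Gamma$ into line bundles. The vanishing says that $a_j^-\ge a_i^+-1$. Applied to the pair $(j,i+n)$, it says that $a_i^--\kappa\ge a_j^+-1$. Thus
\begin{equation}
\label{eq_splitting}
a_i^+-1\le a_j^-\le a_j^+\le a_i^-\qquad\text{for}\quad i<j<i+n.
\end{equation}
The sequence $(a_i^+)$ is non-increasing, and $a^+_{i+n}=a_i^+-\kappa$. Passing to another thread, we may assume that $a_2^+<a_1^+$. Then \eqref{eq_splitting} shows that $a_j^-=a_j^+=a_1^+-1$ for $2\le j\le n$. So the sheaf $\GG=\O_\Gamma(a_1^+-2)$ satisfies $\chi(\EE_j,\GG)=0$ for $2\le j\le n$. It follows that $[\GG]$ is a multiple of $[\EE_1]$ in $K_0(X)_{num}$. Comparing ranks we get $[\GG]=0$, which is impossible because $c_1(\GG)=\Gamma$.
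\end{proof}

\begin{proposition}
\label{prop_existence}
Every weak del Pezzo surface $X$ has a full cyclic strong exceptional collection of vector bundles which contains $\O_X$ and whose classes form a strictly convex basis.
\end{proposition}
\begin{proof}
It is enough to find a strictly convex basis with a member of rank one. Indeed, condition (b) is then empty, Proposition~\ref{prop_sufficient} gives a collection containing a line bundle, and we tensor the collection by the inverse of this line bundle.

If $X$ is $\mathbb F_0$ or $\mathbb F_2$, then $\Pic X$ has a basis $F,G$ with $F^2=G^2=0$, $F\cdot G=1$ and $-K_X=2F+2G$. The classes of $\O_X,\O_X(F),\O_X(F+G),\O_X(2F+G)$ form an exceptional basis with slopes $0,2,4,6$. It is strictly convex since $K_X^2=8$.

Otherwise $X$ is a blow-up of $\P^2$ at $9-d$ points, where $d=K_X^2$. Let $L,E_1,\ldots,E_{9-d}$ be the standard basis of $\Pic X$. On $\P^2$ there is the full exceptional collection $(\O,T_{\P^2}(-1),\O(1))$. Let $t$ be the class of the pull-back of $T_{\P^2}(-1)$ to $X$. Each $\O_X(E_i)$ has derived direct image $\O_{\P^2}$, and $\chi(-E_i)=\chi(E_i-E_j)=0$ for $i\ne j$. Hence
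\begin{equation}
\label{eq_seed0}
([\O_X],[\O_X(E_1)],\ldots,[\O_X(E_{9-d})],t,[\O_X(L)])
\end{equation}
is an exceptional basis. Mutating the last pair, we get the exceptional basis
\begin{equation}
\label{eq_seed1}
([\O_X],[\O_X(E_1)],\ldots,[\O_X(E_{9-d})],g,t),\qquad g=3t-[\O_X(L)].
\end{equation}
The pairs (rank, degree) of $g$ and $t$ are $(5,6)$ and $(2,3)$. The slopes are $0,1,\ldots,1,\frac65,\frac32$, so \eqref{eq_seed1} is convex for $d\ge2$. Note that $\langle g,t\rangle=3$.

For $d=1$, pass to the next thread of \eqref{eq_seed1}. It ends with $w=[\omega_X^{-1}]$, a class of rank one and degree one. We have $\chi(t,w)=\chi(g,w)=-1$. Mutating $t$ and then $g$ to the right through $w$, we get the exceptional basis
\begin{equation}
\label{eq_seed2}
([\O_X(E_1)],\ldots,[\O_X(E_8)],w,g+w,t+w).
\end{equation}
Its slopes are $1,\ldots,1,\frac76,\frac43$, so it is convex, and $\langle g+w,t+w\rangle=6\cdot4-3\cdot7=3$.

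In every degree we now have a convex basis with $r_1=1$ and, by \eqref{eq_adjacent}, $b_{n-1,n}=3$. It remains to apply Proposition~\ref{prop_separate} with $(o,p,q)=(1,n-1,n)$.
\end{proof}

\begin{example}
By \eqref{eq_fm} and \eqref{eq_pairing}, $f_m=f_{m-1}-\langle f_{m-1},e_m\rangle e_m$. So the slopes of a tilt can be computed from the slopes of the original basis. Let $d=5$ and start from the convex basis \eqref{eq_seed0}. Table~\ref{table_quintic} shows six tilts that make it strictly convex. The last row gives a full cyclic strong exceptional collection with ranks $1,1,5,9,13,4,3$ on every weak del Pezzo surface of degree $5$. This includes the types $A_3$ and $A_4$, for which line bundles do not suffice by \cite{EXZ}.

\begin{table}[h]
\caption{Separating the slopes in degree $5$}
\label{table_quintic}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
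slopes modulo $5$ & slope of the class to be tilted\\
\hline
$0,\ 1,\ 1,\ 1,\ 1,\ \frac32,\ 3$ & $1$\\
\hline
$0,\ 1,\ 1,\ 1,\ \frac32,\ 2,\ 3$ & $3$\\
\hline
$0,\ 1,\ 1,\ 1,\ \frac54,\ \frac32,\ 2$ & $1$\\
\hline
$0,\ 1,\ 1,\ \frac54,\ \frac43,\ \frac32,\ 2$ & $\frac32$\\
\hline
$0,\ 1,\ 1,\ \frac65,\ \frac54,\ \frac43,\ 2$ & $2$\\
\hline
$0,\ 1,\ 1,\ \frac65,\ \frac{11}9,\ \frac54,\ \frac43$ & $1$\\
\hline
$0,\ 1,\ \frac65,\ \frac{11}9,\ \frac{16}{13},\ \frac54,\ \frac43$ & \\
\hline
\end{tabular}
\end{center}
\end{table}
\end{example}

\begin{remark}
Strict convexity cannot be avoided in general. On the surfaces of types $A_4,D_5,E_6,E_7,E_8$ and degrees $5,4,3,2,1$ respectively, every class $D$ with $D^2=-2$ and $D\cdot K_X=0$ is effective up to sign. On these surfaces a convex basis satisfies (b) only if it is strictly convex. For type $E_8$, the eleven slopes are therefore distinct modulo $\Z$. Only ten elements of $\Q/\Z$ have denominator at most $5$, so a bundle of rank at least $6$ is needed.
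\end{remark}

\section{An application to generation time}
\label{section_application}

The \emph{generation time} of a generator $T$ of $\D^b(\coh X)$ is the least number of cones that suffices to build every object from $T$, when shifts, finite direct sums and direct summands are free. It is at least $\dim X$ by \cite{Ro}. Ballard and Favero \cite[Theorem 3.4]{BF} proved that if $\Hom^p(T,T)=0$ for $p\ne0$, then the generation time of $T$ equals
\begin{equation}
\label{eq_BF}
\dim X+\max\{p\mid\Hom^p(T,T\otimes\omega_X^{-1})\ne0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem_3}]
For $T=\oplus_{i=1}^n\EE_i$ we have $T\otimes\omega_X^{-1}=\oplus_{j=n+1}^{2n}\EE_j$. By Proposition~\ref{prop_vanishing}, $\Hom^p(T,T\otimes\omega_X^{-1})=0$ for $p>0$. So \eqref{eq_BF} is at most $\dim X$, and hence equals $\dim X$.
\end{proof}

For a tilting bundle $T$ on a variety of positive dimension, the vanishing used in this proof is equivalent to $\End T$ having global dimension $\dim X$. This is due to Buchweitz and Hille, see \cite{To}. Tomonaga \cite{To} shows that it forces $\omega_X^{-1}$ to be semiample and big. Hence one implication of Theorem~\ref{theorem_1} holds in all dimensions.

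\begin{corollary}
If a variety $X$ of positive dimension has a full cyclic strong exceptional collection of vector bundles, then $\omega_X^{-1}$ is semiample and big.
\end{corollary}

Finally, recall from \cite{BS} that the helix of a full exceptional collection is \emph{geometric} if $\Hom^p(\EE_i,\EE_j)=0$ for all $p\ne0$ and $i<j$.

\begin{corollary}
\label{cor_helix}
A surface carries a geometric helix if and only if it is a weak del Pezzo surface. Every weak del Pezzo surface has a tilting bundle whose endomorphism algebra has global dimension two and a quiver without oriented cycles.
\end{corollary}
\begin{proof}
A thread of a geometric helix is a full cyclic strong exceptional collection, so the ``only if'' part follows from Theorem~\ref{theorem_1}. Conversely, take the collection of bundles from Proposition~\ref{prop_existence}. Its helix is geometric by Proposition~\ref{prop_vanishing}. The endomorphism algebra of its direct sum has global dimension two by the criterion above, and the quiver has no oriented cycles because the collection is exceptional.
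\end{proof}

\end{document}
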